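\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\wh}{\widehat}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}

\title{Persistence of Gaussian stationary processes with vanishing spectrum:\\ sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the logarithmic asymptotics of the probability that a centered stationary Gaussian process on $\Z$ or $\R$ stays positive on a long interval, when its spectral measure has a zero or a gap at the origin. For a zero of finite order the answer is governed by a Fredholm determinant. For a gap it is governed by the coefficients of a Chebyshev polynomial.
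\end{abstract}

\section{Introduction}

\subsection{General introduction}
How unlikely is it for a centered Gaussian stationary process (GSP) to be positive throughout $[0,N]$? The problem goes back to Slepian \cite{Sle}. Feldheim, Feldheim and Nitzan \cite{FFN} showed that it has three regimes, according to whether the spectral density explodes, is of order one, or vanishes at the origin. Sharp asymptotics have since been obtained in the first two. Feldheim, Feldheim and Muirhead \cite{FFMui} computed the leading constant for an exploding density. Feldheim, Feldheim and Mukherjee \cite{FFMuk} proved that an exponential rate exists when the density at the origin is positive and finite.

Less is known in the third regime. For a zero of finite order, \cite{FFN} bounds the probability by $e^{-cN\log N}$. It is shown there that this order is correct over $\Z$, and conjectured that it is also correct over $\R$ when the spectrum is compact. For a spectral gap the bound is $e^{-cN^2}$ \cite{FFN,FFJNN}. This order is attained when the spectrum is compact and has an absolutely continuous part \cite{KK,FFJNN}. For a gap together with a power tail, \cite{FFN} gives a doubly exponential upper bound and no lower bound. This leaves the following questions.
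\begin{itemize}
\item What is the true order over $\R$, and how does it depend on the spectral tail?
\item Do the leading constants in front of $N\log N$ and $N^2$ exist, and what are they?
\end{itemize}
We answer both under regularity assumptions on the density, and we prove the conjecture of \cite{FFN} on compact spectra.

\subsection{Mathematical overview and discussion}
Let $T\in\{\Z,\R\}$, with $T^*=[-\pi,\pi]$ or $T^*=\R$ respectively. Let $f:T\to\R$ be a continuous centered GSP with covariance
\[
r(t)=\E[f(0)f(t)]=\int_{T^*}e^{-i\lm t}\,d\rho(\lm).
\]
As in \cite{FFN}, the spectral measure $\rho\ne0$ is always assumed to have a finite moment of some positive order. Let $w$ be the density of its absolutely continuous part. Put
\[
P_f(N)=\Pro\big(f>0\text{ on }(0,N]\cap T\big),\qquad \Theta(N)=-\log P_f(N).
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constants, which may depend on $\rho$, and $A\sim B$ means $A/B\to1$. For $0<\delta<\pi$ define
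\[
\Gamma(\delta)=\frac{\pi-\delta}{4}\tan\frac\delta2-\frac12\log\cos\frac\delta2 .
\]

\begin{thm}\label{thm:main}
Let $d\rho=w\,d\lm$, and let $N\to\infty$.

\smallskip\noindent{\rm I.} Suppose that $w(\lm)\asymp|\lm|^\al$ near $0$, where $\al>0$.
\begin{enumerate}[\rm(a)]
\item If the support $S$ of $\rho$ is compact (as it always is over $\Z$), then $\Theta(N)\asymp N\log N$. If also $w>0$ a.e.\ on $S$, then
\[
\Theta(N)\sim\frac{\al|S|}{4\pi}\,N\log N.
\]
\item If $T=\R$ and $\log w(\lm)\sim-|\lm|^\gamma$ at infinity, where $\gamma>0$, then
\[
\Theta(N)\sim\frac{\gamma}{2\pi(\gamma+1)}\,N(\al\log N)^{1+1/\gamma}.
\]
\item If $T=\R$ and $w(\lm)\asymp|\lm|^{-\eta}$ at infinity, where $\eta>1$, then $\Theta(N)\asymp N^{1+\al/\eta}$. If also $w$ is continuous and positive off the origin, with $w\sim a_0|\lm|^\al$ at $0$ and $w\sim a_\infty|\lm|^{-\eta}$ at infinity, then
\[
\Theta(N)\sim\kappa(\al,\eta)\,(a_\infty/a_0)^{1/\eta}N^{1+\al/\eta},\qquad 0<\kappa(\al,\eta)<\infty .
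\]
\end{enumerate}
{\rm II.} Suppose that $w=0$ on $(-\delta,\delta)$, where $\delta>0$.
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item If $T=\Z$ and $w>0$ a.e.\ on $[\delta,\pi]$, then $\Theta(N)\sim\Gamma(\delta)N^2$.
\item If $T=\R$, $w>0$ a.e.\ on $[\delta,b]$ and $w=0$ on $(b,\infty)$, then
\[
\Theta(N)\sim\frac{(\delta+b)^2}{2\pi^2}\,\Gamma\Big(\frac{2\pi\delta}{\delta+b}\Big)N^2 .
\]
\item If $T=\R$ and $w(\lm)\asymp\lm^{-\eta}$ on $[\delta,\infty)$, where $\eta>1$, then $\Theta(N)\asymp N^{\frac{\eta-1}{2\eta}}e^{\delta N/\eta}$.
\end{enumerate}
\end{thm}

Part I sharpens the bound $\Theta(N)\gtrsim N\log N$ of \cite[Theorem 1.1]{FFN}. Part II sharpens the bounds $\Theta(N)\gtrsim N^2$ and $\Theta(N)\ge e^{cN}$ of the same theorem. As a check on (a), the increments of an i.i.d.\ Gaussian sequence have $\al=2$, $|S|=2\pi$ and $P_f(N)=1/(N+1)!$. Behind Part I is a determinant formula, Theorem \ref{thm:det}, which needs neither a density nor a regular tail.

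Several ingredients come from earlier work. For lower bounds we lift one direction of the process and confine the rest, as in \cite{FFN}, and we choose that direction through the capacity, as in \cite{FFMui}. For upper bounds, the scheme of testing $f$ against a positive measure of small variance, averaging over translates and bounding a Gaussian density is that of \cite{FFN,FFJNN}. We carry it out by exponential tilting, a standard device for orthant probabilities (see \cite{Bot} for its minimax form). The gain for a zero of finite order comes from applying the scheme to \emph{all} finite configurations of times and summing the resulting Fredholm series. For a gap we test against the classical weights of Dolph \cite{Dol} and van der Maas \cite{vdM}, and prove that they are optimal. The block decomposition used for the constant in (c) is modeled on existence proofs for small ball constants, such as \cite{LS}.

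For a smooth process on $\R$, having no critical points is a persistence event for the derivative, typically with $\al=2$. The recent preprint \cite{CH} concerns such holes. We have not seen its text, so we cannot exclude an overlap with this special case of Part I.

\subsection{Outline of the paper}
Section \ref{sec:res} states the one-sided bounds which make up Theorem \ref{thm:main}, the determinant formula, and an analytic theorem needed for gaps. Section \ref{sec:pre} collects tools. Sections \ref{sec:low} and \ref{sec:up} treat lower and upper bounds on $P_f$, each beginning with a general inequality. The analytic theorem is proved in Section \ref{sec:an}.

\section{Results}\label{sec:res}
Let $I_N=[0,N]$ over $\R$ and $I_N=\{0,\dots,N-1\}$ over $\Z$. Over $\Z$, lengths are integers and integrals in time are sums. In both cases $P_f(N)=\Pro(f>0\text{ on }I_N)$. Let $K_N$ be the operator on $L^2(I_N)$ with kernel $r(t-t')$, and put
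\[
D_N(s)=\tfrac12\log\det(1+sK_N)=-\log\E\exp\Big(-\frac s2\int_{I_N}f^2\Big).
\]
All statements in this section are for large $N$. The words ``lower'' and ``upper'' refer to $P_f$.

\subsection{Lower bounds}
\begin{prop}[zero of finite order]\label{p:low}
Suppose that $\rho([0,\lm])\gtrsim\lm^{1+\al}$ for small $\lm>0$, where $\al>0$. Then
\[
\Theta(N)\lesssim D_N(N^\al\log N),\qquad \Theta(N)\le\Big(1+\frac C{\log N}\Big)D_N(N^\al\log^2N).
\]
If moreover $T=\R$ and $\rho(|\lm|>x)\lesssim x^{1-\eta}$ with $\eta>1$, then $\Theta(N)\lesssim N^{1+\al/\eta}$.
\end{prop}

\begin{prop}[spectral gap]\label{p:gaplow}
In cases {\rm(d)} and {\rm(e)} of Theorem \ref{thm:main}, $\Theta(N)$ is at most $1+o(1)$ times the stated expression. In case {\rm(f)} it is at most a constant times the stated expression.
\end{prop}

\subsection{Upper bounds}
\begin{prop}[zero of finite order]\label{p:up}
Suppose that $\rho([0,\lm])\lesssim\lm^{1+\al}$, where $\al>0$. Then
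\[
\Theta(N)\gtrsim D_N(N^\al),\qquad \Theta(N)\ge\Big(1-\frac C{\log N}\Big)D_N\Big(\frac{N^\al}{\log^{2+\al}N}\Big).
\]
\end{prop}

\begin{prop}[spectral gap]\label{p:gapup}
In cases {\rm(d)} and {\rm(e)} of Theorem \ref{thm:main}, $\Theta(N)$ is at least $1-o(1)$ times the stated expression. In case {\rm(f)} it is at least a positive constant times the stated expression.
\end{prop}

\subsection{The determinant formula and leading constants}
\begin{prop}[size of the determinant]\label{p:det}
Let $\al>0$, and let $s\le s'$ both be $N^{\al+o(1)}$.
\begin{enumerate}[\rm(i)]
\item If $\rho$ has compact support $S$, then $D_N(s')-D_N(s)\le CN\log(s'/s)+o(1)$, and
\[
\frac{\al|\{w>0\}|}{4\pi}-o(1)\le\frac{D_N(s)}{N\log N}\le\frac{\al|S|}{4\pi}+o(1).
\]
\item If $d\rho=w\,d\lm$ and $\log w\sim-|\lm|^\gamma$ at infinity, then $D_N(s)\sim\frac{\gamma}{2\pi(\gamma+1)}N(\al\log N)^{1+1/\gamma}$.
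\item If $w\gtrsim|\lm|^{-\eta}$ at infinity, then $D_L(y)\gtrsim Ly^{1/\eta}$ for all $L>0$ and all large $y$.
\end{enumerate}
\end{prop}

Propositions \ref{p:low}, \ref{p:up} and \ref{p:det}(i), together with the concavity of $D_N(s)$ in $s$, give the following.

\begin{thm}[determinant formula]\label{thm:det}
Suppose that $\rho([0,\lm])\asymp\lm^{1+\al}$ for small $\lm>0$, where $\al>0$. Then
\[
D_N(N^\al)\lesssim\Theta(N)\lesssim D_N(N^\al)\log N .
\]
If $\rho$ has compact support, then $\Theta(N)=\frac12\log\det(1+N^\al K_N)+O(N\log\log N)$.
\end{thm}

For power tails the leading constant needs a separate argument.

\begin{prop}[leading constant]\label{p:const}
Under all the assumptions of Theorem \ref{thm:main}{\rm(c)}, the quantity $(a_0/a_\infty)^{1/\eta}N^{-1-\al/\eta}\Theta(N)$ has a limit, which depends only on $\al$ and $\eta$.
\end{prop}

Part I of Theorem \ref{thm:main} follows from Propositions \ref{p:low}, \ref{p:up}, \ref{p:det} and \ref{p:const}, and Part II from Propositions \ref{p:gaplow} and \ref{p:gapup}. We do not obtain a closed form for $\kappa(\al,\eta)$, a leading constant in (f), or the constant for a spectrum with more bands than in (d) and (e).

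\subsection{An analytic result}
Fix $0<\delta<\pi$ and put $E=[\delta,2\pi-\delta]$ and $a=1/\cos\frac\delta2$. Define
\[
U(y)=\operatorname{arccosh}\big(a\cosh\tfrac y2\big),\qquad \Lambda(\xi)=\inf_{y\in\R}\big(U(y)-\xi y\big)\quad(|\xi|\le\tfrac12).
\]
For even $n$ let $Z_n=\Z\cap[-\frac n2,\frac n2]$, and let
\[
x_n(t)=e^{-n\Lambda(t/n)}=\sup_y e^{yt-nU(y)}\qquad(|t|\le\tfrac n2).
\]
This is the height at which we will confine a process with a gap. We write $\wh\mu(z)=\int e^{-izt}d\mu(t)$.

\begin{thm}[deterministic result]\label{thm:an}
The function $\Lambda$ is continuous, and $\int_{-1/2}^{1/2}\Lambda=\Gamma(\delta)+\frac12\log a$. Let $\omega\in L^1(E)$ be positive a.e. The following hold as $n\to\infty$ through even integers, with error terms depending only on $\delta$ and $\omega$.
\begin{enumerate}[\rm(i)]
\item There is a positive measure $q$ on $Z_n$ with $|\wh q|\le1$ on $E$, whose masses are $q_j=e^{o(n)}/x_n(j)$.
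\item If $\mu$ is a positive measure on $[-\frac n2,\frac n2]$, or a complex measure on $Z_n$, then
\[
\int x_n\,d|\mu|\le e^{o(n)}\Big(\int_E|\wh\mu|^2\omega\Big)^{1/2}.
\]
\item For every real $|t|\le\frac n2-1$ there is a complex measure $\mu_t$ on $Z_n$ with
\[
\int x_n\,d|\mu_t|+\max_{\lm\in E}|e^{-i\lm t}-\wh{\mu_t}(\lm)|\le e^{o(n)}x_n(t).
\]
\item $\log\det\big(\int_Ee^{i(j-k)\lm}\omega(\lm)d\lm\big)_{j,k\in Z_n}=-n^2\log a+o(n^2)$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Gaussian inequalities}
Independent sums are denoted by $\oplus$. For a real measure $\mu$ we have $\var\int f\,d\mu=\int|\wh\mu|^2d\rho$. The Cameron--Martin norm is denoted by $\|h\|$. It satisfies
\begin{equation}\label{eq:norm}
\|h\|^2\le\int|p|^2/w\qquad\text{if}\quad h(t)=\re\int e^{i\lm t}p(\lm)\,d\lm .
\end{equation}
We use the following facts about a continuous centered Gaussian process $X$ on a compact set; see \cite{Bog}, and \cite{Roy} for the last one.
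\begin{itemize}
\item \emph{Shift inequality:} $\Pro(X-h\in A)\ge e^{-\|h\|^2/2}\Pro(X\in A)$ for symmetric sets $A$.
\item \emph{Log-concavity:} $u\mapsto\log\Pro(\inf(X+u)>0)$ is concave on bounded functions $u$.
\item \emph{Correlation inequality:} $\Pro(X\in\bigcap A_i)\ge\prod\Pro(X\in A_i)$ for symmetric convex sets $A_i$.
\end{itemize}

\subsection{Capacity}
The first lemma is standard; compare \cite{FFMui}.

\begin{lem}\label{l:cap}
Let $x>0$ be continuous on a compact set $I\subset T$. Let $v$ be the minimum of $\var\int f\,d\mu$ over positive measures on $I$ with $\int x\,d\mu=1$, and suppose $v>0$. Then for all $\ell>0$,
\[
\Pro(f>0\text{ on }I)\ge e^{-\ell^2/2v}\,\Pro(|f|<\ell x\text{ on }I).
\]
\end{lem}
\begin{proof}
Let $\mu$ be a minimizer and $h(t)=v^{-1}\E[f(t)\int f\,d\mu]$, so that $\|h\|^2=1/v$. Moving $\mu$ towards the point mass $1/x(t)$ at $t$ cannot decrease the variance, and so $h(t)\ge x(t)$. Apply the shift inequality to $\ell h$.
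\end{proof}

Let $v_N$ be this minimum for $I=I_N$ and $x\equiv1$.

\begin{lem}\label{l:v}
If $\rho([0,\lm])\gtrsim\lm^{1+\al}$ for small $\lm$, then $v_N\gtrsim N^{-1-\al}$. If $\rho([0,\lm])\lesssim\lm^{1+\al}$, then $v_N\lesssim N^{-1-\al}$.
\end{lem}
\begin{proof}
A probability measure on $I_N$ has $|\wh\mu|\ge\cos1$ on $[0,1/N]$, which gives the first claim. For the second, fix an integer $k>1+\al$ and let $\mu$ be the $k$-fold convolution of the uniform measure on $I_{\lfloor N/k\rfloor}$. Then $|\wh\mu(\lm)|\lesssim\min(1,|N\lm|^{-k})$ on $T^*$. Hence $\int|\wh\mu|^2d\rho\lesssim\sum_{j\ge0}2^{-2kj}(2^j/N)^{1+\al}$.
\end{proof}

\subsection{The determinant: proof of Proposition \ref{p:det}}
Let $\Pro_{N,s}$ be the law with density $\exp(D_N(s)-\frac s2\int_{I_N}f^2)$ with respect to $\Pro$. The proof of (i) and (ii) below rests on a form of Duncan's identity from filtering theory \cite{Dun}.

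\begin{lem}\label{l:D}
\begin{enumerate}[\rm(i)]
\item $D_N(s)$ is non-decreasing and concave in each variable, and vanishes when either is $0$.
\item Under $\Pro_{N,s}$, $f$ is a centered Gaussian process whose covariance is dominated by the original one. Its variance at each $t\in I_N$ is at most $4D_N(s)/(sN)$.
\item $D_N(s)\ge\frac12\log(1+sNr(0))$, and $D_N(s)\ge\frac N{4\pi}\int_{T^*}\log(1+2\pi sw)$.
\end{enumerate}
\end{lem}
\begin{proof}
The claims about $s$ in (i) are clear. Reweighting a centered Gaussian law by $e^{-Q}$, where $Q$ is a non-negative quadratic form, gives a centered Gaussian law with smaller covariance. Let $\si^2(x)$ be the variance under $\Pro_{x,s}$ at an endpoint of $I_x$. It is the same at both endpoints, by reversibility, and it is non-increasing in $x$.

Over $\R$, differentiation gives $\partial_xD_x=\frac s2\si^2(x)$. Over $\Z$ we have $e^{D_x-D_{x-1}}=\E_{x,s}e^{sf(x-1)^2/2}$, so
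\[
D_x-D_{x-1}=-\tfrac12\log(1-s\si^2(x))\ge\tfrac s2\si^2(x).
\]
In both cases $D_x$ is non-decreasing and concave, and $\si^2(x)\le2D_x/(sx)$. Each $t\in I_N$ is an endpoint of a subinterval of length $x\ge N/2$. By stationarity and monotonicity of covariances, its variance under $\Pro_{N,s}$ is at most $\si^2(x)$. This proves (i) and (ii).

The first bound in (iii) is $\det(1+sK_N)\ge1+s\operatorname{tr}K_N$. Over $\Z$, $1+sK_N$ is the covariance matrix of a stationary sequence whose spectral measure has absolutely continuous part $\frac1{2\pi}+sw$. Its determinant is a product of $N$ prediction errors. By the Szeg\H{o}--Kolmogorov formula, each is at least $\exp(\frac1{2\pi}\int\log(1+2\pi sw))$.

Over $\R$, apply this with parameter $s\Delta$ to $m$ terms of the sequence $f(j\Delta)$, where $\Delta=N/m$. Its spectral density is at least $\Delta^{-1}w(\lm/\Delta)$, so we get the lower bound $\frac N{4\pi}\int_{|\lm|\le\pi/\Delta}\log(1+2\pi sw)$. As $m\to\infty$, the sum $\Delta\sum f(j\Delta)^2$ tends to $\int_{I_N}f^2$, and the claim follows.
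\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
Item (iii) and the lower bounds in (i) and (ii) follow from Lemma \ref{l:D}(iii). For (i) use Fatou's lemma, and for (ii) use
\begin{equation}\label{eq:int}
\int_\R\log(1+se^{-c|\lm|^\gamma})\,d\lm\sim\frac{2\gamma}{\gamma+1}c^{-1/\gamma}(\log s)^{1+1/\gamma}\qquad(s\to\infty).
\end{equation}
The upper bounds are an eigenvalue count in the spirit of Landau \cite{Lan}. Fix $\ep\in(0,1)$ and a smooth function $0\le\chi_0\le1$, equal to $1$ on $[0,1]$ and supported in $(-\frac\ep3,1+\frac\ep3)$. Put $\chi=\chi_0(\cdot/N)$ and $L=\lceil(1+\ep)N\rceil$. Let $K'$ have kernel $\chi(t)r(t-t')\chi(t')$ on an interval of length $L$ containing the support of $\chi$. As $K_N$ is a compression of $K'$, its eigenvalues are at most those of $K'$.

In the Fourier basis with frequencies $\lm_j=2\pi j/L$, the diagonal entries of $K'$ are
\[
d_j=\frac1L\int|\wh\chi(\lm-\lm_j)|^2d\rho(\lm),\qquad\text{and}\quad\sum_jd_j\le Lr(0).
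\]
(Over $\Z$, frequencies and distances are taken modulo $2\pi$.) Write $d_j=d_j'+d_j''$, where $d_j'$ is the contribution of $|\lm-\lm_j|\le\ep$. Since $|\wh\chi(\lm)|\le C_kN(1+N|\lm|)^{-k}$ for every $k$, the sum $\sum d_j''$ decays faster than any power of $N$. Hadamard's inequality gives
\[
D_N(s)\le\tfrac12\sum_j\log(1+sd_j')+o(1).
\]

In case (i), the number $m$ of indices with $d_j'\ne0$ is at most $\frac L{2\pi}|S+[-2\ep,2\ep]|$. As $\log(1+sd)\le\log s+d$ for $s\ge1$, we get $D_N(s)\le\frac m2\log s+O(N)$. Letting $\ep\to0$ gives the upper bound. Next, the $m$ largest eigenvalues of $K'$ sum to at least any $m$ diagonal entries. So the eigenvalues of $K_N$ beyond the $m$ largest sum to at most $\sum d_j''$, and $D_N(s')-D_N(s)\le\frac m2\log(s'/s)+o(1)$.

In case (ii), $L^{-1}\int|\wh\chi|^2\le2\pi$. Hence $d_j'\le\exp(-(1-\ep)|\lm_j|^\gamma)$ once $|\lm_j|$ exceeds a constant. The other $O(N)$ indices contribute $O(N\log N)$. Compare the sum with \eqref{eq:int} and let $\ep\to0$.
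\end{proof}

\subsection{Ball estimates}
The next lemma follows from a standard dyadic argument. We include the proof because uniformity matters.

\begin{lem}\label{l:ball}
Fix $B,H>0$. Let $n\ge1$, and let $X$ be a GSP over $\R$ whose spectral measure $\nu$ satisfies $\nu(\R)\le Bn^{2H}$ and $\nu(|\lm|>x)\le Bx^{-2H}$ for all $x>0$.
\begin{enumerate}[\rm(i)]
\item $\Pro(\sup_{[0,n]}|X|<1)\ge e^{-Cn}$, where $C=C(B,H)$.
\item For each $\theta>0$ there is $R_0=R_0(\theta,B,H)$ such that, if $n\ge R\ge R_0$ and $\nu(|\lm|>1/R)\le1/R$, then $\Pro(\sup_{[0,n]}|X|<\theta)\ge e^{-\theta n}$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $Y$ be a GSP with variance $\si^2$ and spectrum in $[-\Omega,\Omega]$, where $\Omega n\ge1$. We claim that for all $p,\ell>0$,
\begin{equation}\label{eq:band}
-\log\Pro\big(\sup\nolimits_{[0,n]}|Y|\le\ell\big)\le C_p\,\Omega n\,(\si/\ell)^p .
\end{equation}
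Indeed, $Y(t)=\sum_kY(k/\Omega)\chi(\Omega t-k)$, where $\chi$ is a Schwartz function whose transform equals $1$ on $[-1,1]$ and is supported in $(-\pi,\pi)$. So it is enough that
\[
|Y(k/\Omega)|\le c_p\,\ell\,\big(1+\operatorname{dist}(k,[0,\Omega n])\big)^{2/p}\qquad\text{for all }k\in\Z .
\]
A standard Gaussian $Z$ satisfies $-\log\Pro(|Z|\le x)\le C_px^{-p}$, and the correlation inequality gives \eqref{eq:band}.

Now let $j_0=\lceil-\log_2n\rceil$ and write $X=\bigoplus_{j\ge j_0}X_j$. Here $X_{j_0}$ has spectrum in $\{|\lm|\le2^{j_0}\}$, and each later $X_j$ in $\{2^{j-1}<|\lm|\le2^j\}$. Their standard deviations obey $\si_j\le C2^{-jH}$. Apply \eqref{eq:band} with $\ell_j=\theta/(4+4j^2)$, taking $p_j=2/H$ for $j\ge0$ and $p_j=1/(2H)$ for $j<0$. As $\sum\ell_j<\theta$,
\[
-\log\Pro\big(\sup\nolimits_{[0,n]}|X|<\theta\big)\le Cn\sum_{j\ge j_0}2^j(\si_j/\ell_j)^{p_j}.
\]
The $j$-th term is at most $C(\theta,B,H)\,2^{-|j|/2}(1+j^2)^{2/H}$, which gives (i). In (ii) we also have $\si_j^2\le1/R$ whenever $2^{j-1}\ge1/R$. By dominated convergence, the sum tends to $0$ uniformly as $R\to\infty$.
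\end{proof}

Suppose that $\rho(|\lm|>x)\lesssim x^{1-\eta}$, and from now on put $H=(\eta-1)/2$. Applying (i) to $X(t)=\ell^{-1}f(\ell^{1/H}t)$ gives
\begin{equation}\label{eq:ball}
-\log\Pro\big(\sup\nolimits_{[0,L]}|f|<\ell\big)\lesssim L\ell^{-1/H}\qquad(L\ge1,\ 0<\ell\le1).
\end{equation}

\section{Lower bounds}\label{sec:low}

\begin{thm}[general lower bound]\label{thm:low}
There is $C=C(\rho)$ such that for all $s\ge1$ and all $N\ge2$ with $v_N>0$,
\[
\Theta(N)\le\log2+D_N(s)\Big(1+\frac{C\log(sN)}{sNv_N}\Big).
\]
\end{thm}

\subsection{General lower bound: proof of Theorem \ref{thm:low}}
Put $\si^2=4D_N(s)/(sN)$. By Lemma \ref{l:D}(iii), $\si^2\gtrsim1/(sN)$. The moment assumption gives $\E(f(t)-f(t'))^2\lesssim|t-t'|^\beta$ for some $\beta>0$. By Lemma \ref{l:D}(ii) the same holds under $\Pro_{N,s}$, and all variances on $I_N$ are then at most $\si^2$. Dudley's entropy bound \cite[Theorem 1.3.3]{AT} yields
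\[
\E_{N,s}\sup_{I_N}|f|\le\si+C\int_0^{2\si}\sqrt{\log(1+CN\ep^{-2/\beta})}\,d\ep\le C'\si\sqrt{\log(sN)}.
\]
Let $\ell$ be twice the right-hand side, so that $\Pro_{N,s}(\sup_{I_N}|f|<\ell)\ge\frac12$. The density of $\Pro_{N,s}$ is at most $e^{D_N(s)}$, so $\Pro(\sup_{I_N}|f|<\ell)\ge\frac12e^{-D_N(s)}$. Lemma \ref{l:cap} completes the proof.\qed

\subsection{Zero of finite order: proof of Proposition \ref{p:low}}
By Lemma \ref{l:v}, $Nv_N\gtrsim N^{-\al}$. Apply Theorem \ref{thm:low} with $s=N^\al\log N$ and with $s=N^\al\log^2N$. The term $\log2$ is absorbed, because $D_N(s)\gtrsim\log N$.

For the last claim, Lemma \ref{l:cap} and \eqref{eq:ball} give $\Theta(N)\lesssim\ell^2N^{1+\al}+N\ell^{-1/H}$. Take $\ell^{1/H}=N^{-\al/\eta}$.\qed

\subsection{Spectral gap: proof of Proposition \ref{p:gaplow}}
Fix $\ep\in(0,1)$. Since $\Theta$ is monotone, in (d) and (e) it suffices to treat one interval of length $n+O(1)$ for each large even $n$.

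\medskip\noindent{\bf Case (d).}
View $w$ as a $2\pi$-periodic function, so that $\rho$ lives on $E$. Let $\Sigma$ be the covariance matrix of $(f(j))_{j\in Z_n}$. If $|z_j|\le e^{-\ep n}x_n(j)$ for all $j$, then Theorem \ref{thm:an}(ii) gives
\[
\langle z,\Sigma^{-1}z\rangle=\sup_{c\ne0}\frac{\langle c,z\rangle^2}{\langle c,\Sigma c\rangle}\le1 .
\]
On this box the Gaussian density is therefore at least $e^{-O(n)}(\det\Sigma)^{-1/2}$. By Theorem \ref{thm:an}(iv),
\begin{align}
\Pro\big(0<f(j)<e^{-\ep n}x_n(j)\ \ \forall j\in Z_n\big)&\ge\exp\Big(n^2\Big(\tfrac12\log a-\int\Lambda-\ep-o(1)\Big)\Big)\notag\\
&=e^{-(\Gamma(\delta)+\ep+o(1))n^2}.\label{eq:box}
\end{align}
Let $\ep\to0$.

\medskip\noindent{\bf Case (e).}
Replacing $f(t)$ by $f(2\pi t/(\delta+b))$, we may assume that $b=2\pi-\delta$. The spectrum is then $E\cup(E-2\pi)$, and the required constant is $2\Gamma(\delta)$. Put $I=[-\frac n2+2,\frac n2-2]$. We will confine $f$ on $\frac12\Z$, and show that confining it on all of $I$ costs little more.

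For $t\in I$, let $\mu_t'$ be the translate by $\frac12$ of the measure $\mu_{t-1/2}$ from Theorem \ref{thm:an}(iii), and set
\[
\nu_t=\tfrac12(1+e^{2\pi it})\mu_t+\tfrac12(1-e^{2\pi it})\mu_t' .
\]
Under $\lm\mapsto\lm-2\pi$, the transform of $\mu_t$ is unchanged and that of $\mu_t'$ changes sign. Also $x_n(t-\frac12)=e^{o(n)}x_n(t)$, because $\Lambda$ is uniformly continuous. So $|e^{-i\lm t}-\wh{\nu_t}(\lm)|\le e^{o(n)}x_n(t)$ on both halves of the spectrum. Hence $W(t)=f(t)-\re\int f\,d\nu_t$ has standard deviation at most $e^{o(n)}x_n(t)$.

Let $p$ be the Taylor polynomial of $f$ at $0$ of degree $Kn$. For an integer $K$ depending only on $\delta$,
\[
\E\sup_I|f-p|\le\sqrt{r(0)}\sum_{k>Kn}\frac{(\pi n)^k}{k!}\le\tfrac12e^{-2n}\min x_n .
\]
Choose $t_0,\dots,t_{Kn}\in I$ to maximize $|\det(t_i^k/x_n(t_i))_{0\le i,k\le Kn}|$. By Cramer's rule,
\begin{equation}\label{eq:fek}
\max_I|p|/x_n\le\sum_i|p(t_i)|/x_n(t_i).
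\end{equation}
Consider the following symmetric convex events.
\begin{itemize}
\item $\sup_I|f-p|\le e^{-2n}\min x_n$. This has probability at least $\frac12$.
\item For $\tau\in\{0,\frac12\}$: $|f(j+\tau)|\le e^{-2\ep n}x_n(j)$ for all $j\in Z_n$. Both sequences fall under case (d). By \eqref{eq:box}, each event has probability at least $e^{-(\Gamma(\delta)+2\ep+o(1))n^2}$.
\item For $0\le i\le Kn$: $|W(t_i)|\le e^{-2\ep n}x_n(t_i)$. Each has probability at least $e^{-3\ep n}$.
\end{itemize}
On their intersection, $|f(t_i)|\le e^{-2\ep n+o(n)}x_n(t_i)$ for all $i$. Then \eqref{eq:fek} gives $|f|<e^{-\ep n}x_n$ on $I$. By the correlation inequality,
\[
\Pro(|f|<e^{-\ep n}x_n\text{ on }I)\ge e^{-(2\Gamma(\delta)+(4+3K)\ep+o(1))n^2}.
\]
Finally, apply Lemma \ref{l:cap} with $x=x_n$ and $\ell=e^{-\ep n}$. By Theorem \ref{thm:an}(ii), $v\ge e^{-o(n)}$, so $\ell^2/v\to0$. Let $\ep\to0$.

\medskip\noindent{\bf Case (f).}
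On the plane slit along $\{\lm\in\R:|\lm|\ge\delta\}$, let $\zeta(z)=\sqrt{\delta^2-z^2}$ be the branch with positive real part. It satisfies $\re\zeta\ge|\im z|$, and $|\delta+\zeta|=|\lm|$ on the slits. Fix an integer $k>\eta$. For $|t|\le N/2$, the function
\[
z\mapsto e^{izt-N\zeta(z)/2}(\delta+\zeta(z))^{-k}
\]
is analytic in the slit plane and is $O((1+|z|)^{-k})$. Apply Cauchy's formula at $z=\pm i/\sqrt N$, where $N\zeta=\delta N+O(1)$, and collapse the contour onto the slits. This gives
\[
\cosh(t/\sqrt N)=\int_{|\lm|\ge\delta}e^{i\lm t}p(\lm)\,d\lm\quad(|t|\le N/2),\qquad|p(\lm)|\lesssim e^{\delta N/2}|\lm|^{-k-1},
\]
with $p$ independent of $t$. By \eqref{eq:norm}, the left side is the restriction of a function $h$ with $\|h\|^2\lesssim e^{\delta N}$.

Let $\ell^{1/H}=(\sqrt Ne^{-\delta N})^{1/\eta}$. Cover $[-N/2,N/2]$ by the intervals $\pm[j\sqrt N,(j+1)\sqrt N]$ with $0\le j\le\sqrt N/2$. On these, $\cosh(t/\sqrt N)\ge e^j/2$ and $\ell e^j\le1$. The shift inequality for $\ell h$, the correlation inequality and \eqref{eq:ball} give
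\[
\Theta(N)\lesssim\ell^2e^{\delta N}+\sqrt N\sum_{j\ge0}(\ell e^j)^{-1/H}\lesssim N^{\frac{\eta-1}{2\eta}}e^{\delta N/\eta}.
\]
This completes the proof.\qed

\section{Upper bounds}\label{sec:up}

\begin{thm}[general upper bound]\label{thm:up}
Let $\mu$ be a probability measure on $T$, let $I'$ be a translate of $I_L$, and let $v>0$. Suppose that for each $t\in I'$, the translate of $\mu$ by $t$ is dominated by a measure $g_t$ on $I_N$ with $\var\int f\,dg_t\le v$. Then
\[
\Theta(N)\ge D_L\Big(\frac1{3Lv}\Big)-\frac12\log2 .
\]
In particular, this holds whenever $N=L+M$ and $v\ge v_M$.
\end{thm}

We use the following reduction. For a continuous centered Gaussian process $X$ on a compact set $I$, and a finite positive measure $g$ on $I$, put
\[
\mathcal Q(g)=\sup_{h\in C(I)}\E\Big[e^{-\int(X+h)\,dg};\ X+h>0\text{ on }I\Big].
\]

\begin{lem}[tilting]\label{l:tilt}
If $g$ dominates an average $\int g_\tau\,d\mu(\tau)$ of positive measures on $I$, then
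\[
\Pro(X>0\text{ on }I)\le\exp\Big(\tfrac12\var\int X\,dg\Big)\sup_\tau\mathcal Q(g_\tau).
\]
If $g_\tau$ has masses $y_1,\dots,y_m$ at points where $X$ has covariance matrix $\Sigma$, then
\begin{equation}\label{eq:dens}
\mathcal Q(g_\tau)\le(2\pi)^{-m/2}(\det\Sigma)^{-1/2}\prod_jy_j^{-1}.
\end{equation}
\end{lem}
\begin{proof}
Let $\xi=\int X\,dg$. If $X>0$ on $I$, Jensen's inequality gives $1\le\int e^{\xi}e^{-\int X\,dg_\tau}d\mu(\tau)$. Take expectations over this event. By the Cameron--Martin formula, the weight $e^{\xi-\var\xi/2}$ shifts $X$ by a deterministic continuous function. This proves the first claim. For the second, bound the Gaussian density by its maximum and integrate $e^{-\sum y_jz_j}$ over the positive orthant.
\end{proof}

\subsection{General upper bound: proof of Theorem \ref{thm:up}}
Take $t_1,\dots,t_m\in I'$ and put $y=(mv)^{-1/2}$. The measure $g=y\sum_jg_{t_j}$ has $\var\int f\,dg\le y^2m^2v=m$. It dominates the $\mu$-average over $\tau$ of the measures with mass $y$ at each point $t_j+\tau$. By Lemma \ref{l:tilt} and stationarity,
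\[
P_f(N)^2\det\big(r(t_i-t_j)\big)_{i,j\le m}\le\Big(\frac{emv}{2\pi}\Big)^m .
\]
Insert this into the Fredholm expansion
\[
\det(1+sK_L)=\sum_{m\ge0}\frac{s^m}{m!}\int_{(I')^m}\det\big(r(t_i-t_j)\big)\,dt_1\cdots dt_m ,
\]
with $s=1/(3Lv)$. Since $m!\ge(m/e)^m$, we obtain
\[
P_f(N)^2\det(1+sK_L)\le\sum_{m\ge0}\Big(\frac{e^2}{6\pi}\Big)^m\le2 .
\]
For the last assertion, let $I'=I_L$, let $\mu$ attain $v_M$, and let $g_t$ be its translate by $t$.\qed

\subsection{Zero of finite order: proof of Proposition \ref{p:up}}
By Lemma \ref{l:v}, Theorem \ref{thm:up} and Lemma \ref{l:D}(i), for large $M<N$ we have
\[
\Theta(N)\ge\Big(1-\frac MN\Big)D_N\Big(\frac{cM^{1+\al}}N\Big)-\frac12\log2 .
\]
For the first claim take $M=\lceil N/2\rceil$ and use concavity in $s$. For the second take $M=\lceil N/\log N\rceil$. The additive constant is absorbed by Lemma \ref{l:D}(iii).\qed

\subsection{Spectral gap: proof of Proposition \ref{p:gapup}}
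{\bf Case (d).}
Apply Lemma \ref{l:tilt} on $Z_n$, with no averaging, to the measure $q$ of Theorem \ref{thm:an}(i). We have $\var\int f\,dq\le r(0)$. By \eqref{eq:dens} and Theorem \ref{thm:an}(iv),
\[
\Theta(n+1)\ge\sum_j\log q_j+\tfrac12\log\det\Sigma-O(1)=(\Gamma(\delta)+o(1))n^2 .
\]

\noindent{\bf Case (e).}
Again assume $b=2\pi-\delta$. Use the sum of $q$ and its translate by $\frac12$, for which the variance is at most $4r(0)$. Put $\omega(\lm)=\min(w(\lm),w(\lm-2\pi))$ on $E$. For real vectors $c,c'$ on $Z_n$,
\begin{align*}
\var\sum_j\big(c_jf(j)+c_j'f(j+\tfrac12)\big)&\ge\int_E\Big(|\wh c+e^{-i\lm/2}\wh{c'}|^2+|\wh c-e^{-i\lm/2}\wh{c'}|^2\Big)\omega\\
&=2\int_E\big(|\wh c|^2+|\wh{c'}|^2\big)\omega .
\end{align*}
By Theorem \ref{thm:an}(iv), the covariance matrix of these $2n+2$ values has $\log\det\ge-2n^2\log a-o(n^2)$. As in case (d), $\Theta(n+1)\ge(2\Gamma(\delta)-o(1))n^2$.

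\medskip\noindent{\bf Case (f).}
Work on $[-M,M]$ with $M=N/2$. Let $\mathcal I_1(x)\sim e^x/\sqrt{2\pi x}$ be the modified Bessel function. The identity of van der Maas \cite{vdM} states that
\[
\cosh\big(M\sqrt{\delta^2-\lm^2}\big)=\cos M\lm+\frac{\delta M}2\int_{-M}^M\frac{\mathcal I_1(\delta\sqrt{M^2-t^2})}{\sqrt{M^2-t^2}}\,e^{-i\lm t}dt .
\]
So the left side is the transform of a positive measure $g$ on $[-M,M]$. It is bounded by $1$ on the spectrum, and hence $\var\int f\,dg\le r(0)$. On $[-\sqrt N,\sqrt N]$ the density of $g$ is $\gtrsim e^{\delta N/2}/\sqrt N$.

Apply Theorem \ref{thm:up} with $\mu$ uniform on $[-\sqrt N,0]$, $I'=[0,\sqrt N]$, $g_t=Ce^{-\delta N/2}g$ and $v\asymp e^{-\delta N}$. Proposition \ref{p:det}(iii) then gives $\Theta(N)\gtrsim\sqrt N\,(e^{\delta N}/\sqrt N)^{1/\eta}$.\qed

\subsection{Leading constant: proof of Proposition \ref{p:const}}
The constants are obtained from both sides by approximating the high frequencies of $f$ with independent blocks.

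\medskip\noindent\underline{\bf Step I: scaling.}
Replacing $f(t)$ by $cf(\beta t)$, with $\beta^{\al+\eta}=a_0/a_\infty$ and a suitable $c$, reduces the claim to $a_0=a_\infty=1$. Put
\[
\ep=N^{-\al/\eta},\qquad n=N/\ep=N^{1+\al/\eta},\qquad X(t)=\ep^{-H}f(\ep t).
\]
Then $P_f(N)=\Pro(X>0\text{ on }[0,n])$, and $X$ has spectral density $w_N(\lm)=N^\al w(\lm/\ep)$. As $N\to\infty$,
\begin{equation}\label{eq:wN}
|\lm|^\eta w_N(\lm)\to1\quad(\lm\ne0),\qquad|\xi|^{-\al}w_N(\xi/n)\to1\quad(\text{uniformly for bounded }\xi\ne0),
\end{equation}
and both expressions are uniformly bounded.

\medskip\noindent\underline{\bf Step II: blocks.}
For each integer $R\ge1$ fix a real $\psi\in C_c^\infty(\R)$, depending only on $R,\al,\eta$, such that $\omega_R=|\wh\psi|^2/2\pi$ satisfies
\[
\sup_\lm|\lm|^\eta\omega_R(\lm)<1,\qquad\int_{|\lm|>1/R}(|\lm|^{-\eta}-\omega_R)<\frac1R,\qquad\omega_R(\lm)=O(|\lm|^\al).
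\]
To construct it, first take a real even $\chi\in C_c^\infty(\R\setminus\{0\})$ with these properties in place of $\wh\psi$. Fix an even integer $k>\al$. Multiply the inverse transform of $\chi/\lm^k$ by a smooth cutoff, and differentiate $k$ times. The resulting transform vanishes to order $k$ at $0$, and tends to $\pm\chi$ in the Schwartz space as the cutoff widens.

For large $N$ we have $w_N\ge\omega_R$. For $|\lm|\ge A\ep$, with $A$ a large constant, this follows from the first property. For $|\lm|\le A\ep$ it follows from the third, since there $w_N\gtrsim N^\al|\lm|^\al$. Thus
\[
X=V\oplus X',
\]
where $V$ is the convolution of $\psi$ with white noise and $X'$ has spectral density $w_N-\omega_R$.

Let $\psi$ be supported in $[-d,d]$, and let $L>4d$. For each $\tau\in[0,L)$ write $V=Y_\tau\oplus Y_\tau'$, where $Y_\tau'$ is generated by the noise within distance $d$ of the grid $\tau+L\Z$. The process $Y_\tau'$ consists of i.i.d.\ pieces with disjoint supports, one for each grid point, whose law does not depend on $L$. So we may fix $L=L(R,\al,\eta)$ such that, for all $\tau$ and all large $n$,
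\begin{equation}\label{eq:seam}
\Pro\big(\sup\nolimits_{[0,n]}|Y_\tau'|<1/R\big)\ge e^{-n/R}.
\end{equation}
The restrictions of $Y_\tau$ to the cells of the grid are independent copies of a process $Y$ on $[0,L]$. Since $\int\psi=0$, we have $\int_0^LY=0$.

For $m>0$ and $y\ge0$ define
\begin{gather*}
J(m)=\inf\Big\{-\tfrac1L\log\Pro(Y+u>0\text{ on }[0,L]):\ u\in C[0,L],\ \tfrac1L\textstyle\int_0^Lu=m\Big\},\\
J^*(y)=\inf_{m>0}\big(ym+J(m)\big).
\end{gather*}
The function $J$ is finite, non-increasing and tends to $0$ at infinity. It is convex by log-concavity. Hence $J^*$ is continuous and $J^*(0)=0$. Because $\int_0^LY=0$,
\begin{equation}\label{eq:block}
\sup_u\E\big[e^{-y\int_0^L(Y+u)};\ Y+u>0\big]=e^{-LJ^*(y)}.
\end{equation}

\noindent\underline{\bf Step III: a variational problem.}
Let $\mathcal A$ be the space of real functions $h(x)=\int e^{i\xi x}p(\xi)d\xi$, with $p$ compactly supported and $\|h\|_\al^2:=\int|p|^2|\xi|^{-\al}<\infty$. It contains a function $h_1$ with $h_1\ge1$ on $[0,1]$: take $p$ to be a large multiple of the indicator of $\{\frac12\le|\xi|\le1\}$. Put $\cE(\nu)=\int|\wh\nu|^2|\xi|^\al$ and
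\[
\kappa_R=\inf\Big\{\tfrac12\|h\|_\al^2+\int_0^1J(h):\ h\in\mathcal A,\ h>0\text{ on }[0,1]\Big\}.
\]
This number depends only on $R,\al,\eta$. We claim that
\begin{equation}\label{eq:dual}
\kappa_R\le\sup\Big\{\int_0^1J^*(\phi)-\tfrac12\cE(\phi):\ 0\le\phi\in C_c^\infty(0,1)\Big\}.
\end{equation}

The Fenchel--Rockafellar theorem \cite[Theorem 1.12]{Bre} concerns convex functions $\Phi,\Psi$ on a normed space which are both finite at a point where $\Phi$ is continuous. It states that $\inf(\Phi+\Psi)=\max_\nu(-\Phi^*(-\nu)-\Psi^*(\nu))$, where stars denote convex conjugates. Apply it on $C[0,1]$, with $\Phi(h)=\int J(h)$ on positive functions and $\Psi(h)=\frac12\|h\|_\al^2$ on $\mathcal A$, both being $+\infty$ elsewhere. Since $\Psi^*=\frac12\cE$, we obtain a measure $\nu$ on $[0,1]$ with $\cE(\nu)<\infty$ and
\[
\int h\,d\nu+\int_0^1J(h)\ge\kappa_R+\tfrac12\cE(\nu)\qquad\text{for all positive }h\in C[0,1].
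\]
As $J$ is non-increasing, this forces $\nu\ge0$.

Let $\nu_\zeta$ be the convolution of $\nu$ with a smooth even probability density supported in $(-\zeta,\zeta)$. Given a positive $h\in C[-\zeta,1+\zeta]$, apply the last inequality to its mollification. Jensen's inequality and $J\ge0$ give
\[
\int_{-\zeta}^{1+\zeta}\big(h\nu_\zeta+J(h)\big)\ge\kappa_R+\tfrac12\cE(\nu).
\]
The infimum of the left side over $h$ is $\int J^*(\nu_\zeta)$. To see this, choose nearly optimal constants locally and glue them by a partition of unity, using the convexity of $J$. So $\phi(x)=\nu_\zeta((1+2\zeta)x-\zeta)$ satisfies
\[
\int_0^1J^*(\phi)\ge\frac{\kappa_R+\frac12\cE(\nu)}{1+2\zeta},\qquad\cE(\phi)\le(1+2\zeta)^{\al-1}\cE(\nu).
\]
Letting $\zeta\to0$ proves \eqref{eq:dual}.

\medskip\noindent\underline{\bf Step IV: the upper bound.}
Fix $\phi$ as in \eqref{eq:dual}. Let $g_\tau$ have density $\phi(x/n)$ on $[x,x+L)$, for each $x\in\tau+L\Z$. For large $n$ it is supported in $[0,n]$. Its average $g$ over $\tau\in[0,L)$ is $\phi(\cdot/n)$ convolved with the uniform law on $[0,L]$. By \eqref{eq:wN},
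\[
\var\int X\,dg\le n\int|\wh\phi(\xi)|^2w_N(\xi/n)\,d\xi=n\cE(\phi)+o(n).
\]
Conditioning on $X'$ and $Y_\tau'$, and using \eqref{eq:block} in each cell, gives
\[
\mathcal Q(g_\tau)\le\exp\Big(-L\sum_{x\in\tau+L\Z}J^*(\phi(x/n))\Big)=\exp\Big(-n\int_0^1J^*(\phi)+o(n)\Big),
\]
uniformly in $\tau$. By Lemma \ref{l:tilt} and \eqref{eq:dual},
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\Theta(N)/n\ge\kappa_R\qquad\text{for every }R.
\end{equation}

\noindent\underline{\bf Step V: the lower bound.}
Fix $\theta\in(0,1)$. By \eqref{eq:wN} and the choice of $\psi$, we have $\int_{|\lm|>1/R}(w_N-\omega_R)<1/R$ for large $N$. So for every sufficiently large $R\ge1/\theta$, Lemma \ref{l:ball}(ii) gives
\begin{equation}\label{eq:rest}
\Pro\big(\sup\nolimits_{[0,n]}|X'|<\theta\big)\ge e^{-\theta n}\qquad\text{for large }N.
\end{equation}
Fix such an $R$, and fix $h\in\mathcal A$ positive on $[0,1]$. Near $[0,1]$, the values of $h$ lie in a compact subinterval of $(0,\infty)$. Choose near-minimizers for $J(m)$ on a fine grid of that interval, and interpolate linearly in $m$. By log-concavity, this gives a Lipschitz map $m\mapsto u_m\in C[0,L]$ such that $u_m$ has mean $m$ and $\Pro(Y+u_m>0)\ge e^{-L(J(m)+\theta)}$.

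Define $u^\tau(t)=u_{h(x/n)}(t-x)$ for $t\in[x,x+L)$ and $x\in\tau+L\Z$. By independence and \eqref{eq:seam},
\[
\Pro\big(\inf\nolimits_{[0,n]}(V+u^\tau+\theta)>0\big)\ge\exp\Big(-n\Big(\int_0^1J(h)+2\theta+o(1)\Big)\Big).
\]
By log-concavity, the same bound holds with $u^\tau$ replaced by its average over $k$ equally spaced values of $\tau$. Up to $O(1/n)$, this average at $t$ is a Riemann sum for the mean of $u_{h(t/n)}$. The functions $u_m$ are equicontinuous. So for a large fixed $k$ and all large $n$, the average is at most $h(t/n)+\theta$. The displayed bound therefore holds for the event
\[
\{V>-h(\cdot/n)-2\theta\text{ on }[0,n]\}.
\]

The second limit in \eqref{eq:wN} also holds for $w_N-\omega_R$. By \eqref{eq:norm}, the function $(h+3\theta h_1)(\cdot/n)$ has squared Cameron--Martin norm at most $n\|h+3\theta h_1\|_\al^2+o(n)$ with respect to $X'$. By the shift inequality and \eqref{eq:rest},
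\[
\Pro\big(X'>h(\cdot/n)+2\theta\text{ on }[0,n]\big)\ge\exp\Big(-n\big(\tfrac12\|h+3\theta h_1\|_\al^2+\theta+o(1)\big)\Big).
\]
The two events are independent, and together they imply $X>0$ on $[0,n]$. Also $\|h+3\theta h_1\|_\al^2\le(1+\theta)\|h\|_\al^2+18\theta\|h_1\|_\al^2$. Optimizing over $h$ gives
\[
\limsup_{N\to\infty}\Theta(N)/n\le(1+\theta)\kappa_R+C(\al)\theta\qquad\text{for all large }R.
\]
We already know that $\Theta(N)\asymp n$. Comparing with \eqref{eq:liminf} and letting $\theta\to0$, we see that $\lim_N\Theta(N)/n$ and $\lim_R\kappa_R$ both exist and are equal. The latter depends only on $\al$ and $\eta$.\qed

\section{Proof of the analytic theorem}\label{sec:an}

\subsection{Chebyshev weights: item (i) and the function $\Lambda$}
Let $T_n$ be the Chebyshev polynomial of the first kind. Following Dolph \cite{Dol}, define $q$ by
\[
Q_n(z)=T_n\big(a\cos\tfrac z2\big)=\sum_{j\in Z_n}q_je^{-ijz}.
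\]
Then $|Q_n|\le1$ on $E$, and $Q_n(iy)=\cosh(nU(y))$. Put $a'=\sqrt{a^2-1}$. The matrix
\[
A=\begin{pmatrix}a&a'\\a'&a\end{pmatrix}\begin{pmatrix}e^{-iz/2}&0\\0&e^{iz/2}\end{pmatrix}
\]
has determinant $1$ and trace $2a\cos\frac z2$, so $Q_n=\frac12\operatorname{tr}A^n$. (It is the transfer matrix of the Ising ring.) Expand the trace over cyclic words of $n$ signs with $p=\frac n2+j$ pluses, and sort them by their number $2k$ of sign changes. We get $q_{\pm n/2}=a^n/2$ and, for $0<p<n$,
\[
2q_j=\sum_{k\ge1}\frac{nk}{p(n-p)}\binom pk\binom{n-p}k a^{n-2k}(a')^{2k}>0 .
\]
Let $\mathsf h(x)=-x\log x-(1-x)\log(1-x)$. By Stirling's formula, $\log q_j=n\tilde\Lambda(j/n)+o(n)$ uniformly in $j$, where
\[
\tilde\Lambda(\xi)=\max_{0\le\beta\le\frac12-|\xi|}\Big\{\sum_\pm(\tfrac12\pm\xi)\,\mathsf h\Big(\frac{\beta}{\frac12\pm\xi}\Big)+(1-2\beta)\log a+2\beta\log a'\Big\}.
\]
The expression in braces is continuous and jointly concave on a triangle, so $\tilde\Lambda$ is continuous and concave. From $\sum q_je^{jy}=\cosh(nU(y))$ we get $U(y)=\max_\xi(\tilde\Lambda(\xi)+\xi y)$. Legendre inversion gives $\tilde\Lambda=\Lambda$. This proves (i), the continuity of $\Lambda$, and $\Lambda(\pm\frac12)=\log a$.

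To integrate $\Lambda$, note that $U'$ increases from $0$ to $\frac12$ on $[0,\infty)$, with
\[
1-4U'(y)^2=\frac{1-\cos\delta}{\cosh y-\cos\delta}.
\]
Substitute $\xi=U'(y)$, for which $\Lambda(\xi)=U-yU'$, and integrate by parts twice:
\[
\int_{-1/2}^{1/2}\Lambda=2\int_0^\infty(U-yU')U''\,dy=\log a+\int_0^\infty\big(\tfrac14-U'^2\big)dy=\log a+\frac{\pi-\delta}4\tan\frac\delta2 .
\]
Here we used $\int_0^\infty(\cosh y-\cos\delta)^{-1}dy=(\pi-\delta)/\sin\delta$. The right side equals $\Gamma(\delta)+\frac12\log a$.

\subsection{A maximum principle: items (ii) and (iv)}
Positivity of a measure enters only through the inequality $|\wh\mu(\lm+iy)|\le\wh\mu(iy)$, as in the theory of polynomials with positive coefficients \cite{BE}.

Let $G(z)=\log|\zeta+\sqrt{\zeta^2-1}|\ge0$, where $\zeta=a\cos\frac z2$. This function is continuous and $2\pi$-periodic. It vanishes on $E+2\pi\Z$, is harmonic elsewhere, and equals $\frac12|\im z|+O(1)$. Off $E+2\pi\Z$ it is the limit of $\frac1n\log|Q_n|$. Since $q_j>0$, it follows that $G(\lm+iy)\le G(iy)=U(y)$.

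Let $\mu\ne0$ be as in (ii), and put $M=\max_E|\wh\mu|=\max_{-E}|\wh\mu|$. For real $n'>n$, consider $\Psi=\log|\wh\mu|-n'G$ on the strip $|\re z|\le2\pi$. It tends to $-\infty$ as $|\im z|\to\infty$, so it attains its maximum. By positivity or by periodicity, $\Psi(\pm2\pi+iy)\le\Psi(iy)$, so the maximum is attained in the open strip. On the open strip minus $E\cup(-E)$, which is connected, $\Psi$ is subharmonic and non-constant. The maximum is therefore attained on $E\cup(-E)$. Letting $n'\downarrow n$ gives
\[
|\wh\mu(\lm+iy)|\le Me^{nU(y)}\qquad(|\lm|\le2\pi,\ y\in\R).
\]

If $\mu$ lives on $Z_n$, taking Fourier coefficients gives $|\mu(\{j\})|e^{jy}\le Me^{nU(y)}$ for all $y$. That is, $|\mu(\{j\})|x_n(j)\le M$. If $\mu$ is positive, we have $\int e^{yt-nU(y)}d\mu(t)\le M$ for all $y$. Given $\ep>0$, continuity and compactness give a finite set $F$ with $\min_{y\in F}(U(y)-\xi y)\le\Lambda(\xi)+\ep$ for all $|\xi|\le\frac12$. Hence $\int x_n\,d\mu\le(\#F)e^{\ep n}M$. In both cases,
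\begin{equation}\label{eq:sup}
\int x_n\,d|\mu|\le e^{o(n)}M .
\end{equation}

It remains to compare $M$ with $M_2=(\int_E|\wh\mu|^2\omega)^{1/2}$. By \eqref{eq:sup}, the total variation of $\mu$ is at most $e^{Cn}M$. So for some $K=K(\delta)$, the Taylor polynomial $p$ of $\wh\mu$ of degree $Kn$ satisfies $|\wh\mu-p|\le e^{-n}M$ on $E$. Fix $\ep\in(0,1)$. By the Remez inequality \cite[Section 5.1]{BoE}, there is $\beta>0$, independent of $n$ and $p$, such that $\max_E|p|\le e^{\ep n}\sup_{E'}|p|$ whenever $E'\subset E$ and $|E\setminus E'|\le2\beta$.

Choose $c>0$ with $|\{\omega<c\}|\le\beta$. By Chebyshev's inequality we may take $E'=\{\omega\ge c,\ |\wh\mu|^2\le M_2^2/(c\beta)\}$. Thus
\[
(1-e^{-n})M\le e^{\ep n}\big(M_2/\sqrt{c\beta}+e^{-n}M\big).
\]
As $\ep$ is arbitrary, $M\le e^{o(n)}M_2$, and (ii) follows.

The determinant in (iv) equals $\prod_{k=0}^ne_k$, where $e_k$ is the minimum of $\int_E|p(e^{i\lm})|^2\omega$ over monic polynomials $p$ of degree $k$. For even $k$, the polynomial $Q_k$ gives $e_k\lesssim a^{-2k}$, and (ii) gives $e_k\ge a^{-2k}e^{-o(k)}$. The sequence $e_k$ is non-increasing, so $\log e_k=-2k\log a+o(k)$ for all $k$. Summing proves (iv).

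\subsection{Interpolation: item (iii)}
The function $Q_n$ has $n$ zeros $z_1,\dots,z_n$ in the strip $\Pi=\{0\le\re z\le2\pi\}$. They are simple and lie in $E$. Put $F(z)=e^{-izt}$ and
\[
P(z)=\frac12\sum_{m=1}^n\frac{F(z_m)}{Q_n'(z_m)}\,Q_n(z)\cot\frac{z-z_m}2 .
\]
This function is entire, $2\pi$-periodic and $O(e^{n|\im z|/2})$. Hence $P=\wh{\mu_t}$ for a measure $\mu_t$ on $Z_n$. Since $|t|<n/2$, the ratio $F/Q_n$ decays exponentially at both ends of $\Pi$. For $z$ in the interior of $\Pi$, the residue theorem gives
\[
F(z)-P(z)=\frac{Q_n(z)}{4\pi i}\int_{\partial\Pi}\frac{F(\zeta)}{Q_n(\zeta)}\cot\frac{\zeta-z}2\,d\zeta .
\]
At a point of $\partial\Pi$ with imaginary part $y$ we have $|F/Q_n|\le2e^{yt-nU(y)}$. Moreover,
\[
\int_\R e^{yt-nU(y)}dy\le x_n(t+1)+x_n(t-1)=e^{o(n)}x_n(t).
\]
If $z=\lm+iy$ with $\frac1n\le\lm\le2\pi-\frac1n$, then the cotangent is $O(n)$ and $|Q_n(z)|\le e^{nU(y)}$. For such $z$, therefore,
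\[
|F(z)-P(z)|\le e^{o(n)}x_n(t)\,e^{nU(y)}.
\]
For $z\in E$ the factor $e^{nU(y)}$ can be dropped, because $|Q_n|\le1$ there. This bounds the second term in (iii).

Finally, $|F(\lm+iy)|=e^{yt}\le x_n(t)e^{nU(y)}$. So $|P(\lm+iy)|\le e^{o(n)}x_n(t)e^{nU(y)}$ for the same range of $\lm$. By Bernstein's inequality, $|P'|\le\frac n2\max|P|$ on each horizontal line. The bound thus extends to all $\lm$, at the cost of a factor $2$. Taking Fourier coefficients and optimizing over $y$ gives $|\mu_t(\{j\})|\,x_n(j)\le e^{o(n)}x_n(t)$. Summing over $j\in Z_n$ completes the proof.\qed

\end{document}
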